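\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{horn}{Classical Horn theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Par}{\mathcal P_r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title{A short proof of the equivariant Horn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Richmond and Yong proved that Horn's inequalities decide which
equivariant Schubert structure constants of a Grassmannian are nonzero. We give
a short proof that uses no equivariant Littlewood--Richardson rule and no
equivariant positivity theorem. At one value of the torus parameters, the
structure constant is a positive multiple of a sum of squares $\|PQ\|^2$, where
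$P$ and $Q$ are orthogonal projections in a representation of a symmetric group.
A single vector shows that some term is nonzero. Like the original proof, ours
uses the classical Horn theorem. It does not assume the Friedland--Fulton theorem
on majorized sums of Hermitian matrices.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge1$ and write $[r]=\{1,\dots,r\}$. Let $\Par$ be the set of partitions
with at most $r$ parts. For $\lambda,\mu,\nu\in\Par$, let $c_{\lambda\mu}^\nu$ be
the Littlewood--Richardson coefficient. Let
$C_{\lambda\mu}^\nu\in\ZZ[t_1,t_2,\dots]$ be the Schubert structure constant of
the torus-equivariant cohomology of $\Gr_r(\CC^n)$, for any $n$ large enough that
the three Schubert classes are defined. It is standard \cite{KT03,MS} that these
are the structure constants of the factorial Schur polynomials:
\begin{equation}\label{eq:def}
s_\lambda(x|t)=
\frac{\det\bigl[(x_i+t_1)\cdots(x_i+t_{\lambda_j+r-j})\bigr]_{i,j=1}^r}
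     {\det\bigl[x_i^{\,r-j}\bigr]_{i,j=1}^r},
\qquad
s_\lambda(x|t)\,s_\mu(x|t)=\sum_{\nu\in\Par} C_{\lambda\mu}^\nu\,s_\nu(x|t).
\end{equation}
Other conventions negate or rename the $t_k$, which does not affect vanishing.

For $I=\{i_1<\dots<i_d\}\subseteq[r]$, put $\tau(I)=(i_d-d,\dots,i_1-1)$ and
$\lambda_I=\sum_{i\in I}\lambda_i$. A \emph{Horn triple} is a triple $(I,J,K)$ of
$d$-subsets of $[r]$, where $0<d<r$, such that
$c_{\tau(I)\tau(J)}^{\tau(K)}\ne0$. \emph{Horn's inequalities} for
$(\lambda,\mu,\nu)$ are
\[
\lambda_I+\mu_J\ge\nu_K\qquad\text{for all Horn triples }(I,J,K).
\]
Eigenvalues are listed in weakly decreasing order, and $M\ge M'$ means that
$M-M'$ is positive semidefinite.

\begin{theorem}\label{thm:main}
Let $\lambda,\mu,\nu\in\Par$ satisfy
\begin{equation}\label{eq:hyp}
|\lambda|+|\mu|\ge|\nu|,\qquad \lambda\subseteq\nu,\qquad \mu\subseteq\nu .
\end{equation}
The following are equivalent.
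\begin{itemize}
\item[(i)] $C_{\lambda\mu}^\nu\ne0$.
\item[(ii)] $(\lambda,\mu,\nu)$ satisfies Horn's inequalities.
\item[(iii)] There are $r\times r$ Hermitian matrices $A,B,C$ with eigenvalues
$\lambda,\mu,\nu$ and $A+B\ge C$.
\item[(iv)] $c_{\alpha\beta}^\nu\neq0$ for some partitions
$\alpha\subseteq\lambda$ and $\beta\subseteq\mu$.
\end{itemize}
\end{theorem}

The equivalence of (i), (ii) and (iii) is the main theorem of Anderson, Richmond
and Yong \cite[Theorem~1.3]{ARY}. Condition (iv) is an intermediate step. It is
standard that $C_{\lambda\mu}^\nu=0$ when \eqref{eq:hyp} fails \cite{KT03,MS}, and
both \eqref{eq:hyp} and (ii) are invariant under scaling. So the theorem gives
\emph{equivariant saturation} \cite[Theorem~1.1]{ARY}: for each integer $N\ge1$,
$C_{\lambda\mu}^\nu\ne0$ if and only if $C_{N\lambda,N\mu}^{N\nu}\ne0$.

As in \cite{ARY}, we take as known the following theorem of Klyachko and
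Knutson--Tao \cite{Kly,KT99}; see also the survey \cite{FuS}.

\begin{horn}
If $r\times r$ Hermitian matrices satisfy $A+B=C$, then their eigenvalues satisfy
Horn's inequalities. For $\alpha,\beta,\gamma\in\Par$ with
$|\alpha|+|\beta|=|\gamma|$, the following are equivalent:
$c_{\alpha\beta}^\gamma\ne0$; the triple $(\alpha,\beta,\gamma)$ satisfies Horn's
inequalities; there are $r\times r$ Hermitian matrices $A+B=C$ with eigenvalues
$\alpha,\beta,\gamma$.
\end{horn}

\subsection*{Previous proofs}
The proof in \cite{ARY} has three parts. First, it takes the edge-labeled tableau
rule of Thomas and Yong \cite{TY} and constructs two algorithms on such tableaux.
These show that nonvanishing survives the addition of a box to $\mu$ inside $\nu$
and, in positive degree, the removal of a suitable box. Second, it runs a double
induction on $r$ and on the degree, using Fulton's rules for composing Horn
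triples \cite[Proposition~1]{FuM} and a direct sum lemma. Third, it quotes
(ii)$\Leftrightarrow$(iii) from Friedland and Fulton \cite{Fr,FuM}.

Two recent papers give substitutes for the first part. Chen, Fan, Xiong and Yao
\cite{CFXY} conjectured a description of equivariant nonvanishing on flag
varieties in terms of ordinary nonvanishing. They proved it from explicit
combinatorial formulas in cases that include Grassmannians. Zeng, Hasan, Yang,
Meng and Kvinge \cite[Appendix~B.1.8]{ZHYMK} proved the conjecture through a
strengthening of Graham positivity, using equivariant Chow classes and positivity
of multidegrees. These results go well beyond Grassmannians, whereas ours does
not.

\subsection*{What is new}
Our contribution is the proof, which is the single cycle
\[
\text{(i)}\Rightarrow\text{(iii)}\Rightarrow\text{(ii)}\Rightarrow
\text{(iv)}\Rightarrow\text{(i)}.
\]
The first two implications take a few lines. For (ii)$\Rightarrow$(iv), one
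extremal choice replaces the double induction, the composition rules and the
appeal to Friedland--Fulton. The main new step is (iv)$\Rightarrow$(i). There the
Thomas--Yong rule and the tableau algorithms, or their recent substitutes, are
replaced by the fact that a nonzero vector is not orthogonal to itself.

Besides \eqref{eq:def} and the classical Horn theorem, we use only textbook
material: ordinary Schubert calculus with Kleiman's transversality theorem, and
the basic representation theory of symmetric groups.

Several ideas are borrowed. The statement (ii)$\Leftrightarrow$(iv) is in substance
Fulton's \cite[Theorem~2]{FuM}; we prove what we need of it. Reading Horn's
inequalities on subspaces goes back to \cite{To,Kly}, and the use of a largest
tight subspace is familiar from polymatroids and Harder--Narasimhan filtrations.
Lemma~\ref{lem:trace} combines a formula of Okounkov and Olshanski \cite{OO} with
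the multiplication of partial permutations of Ivanov and Kerov \cite{IK}.

\section{Proof of (i)$\Rightarrow$(iii)$\Rightarrow$(ii)}

Expand each column of the numerator in \eqref{eq:def} in powers of the $x_i$. This
writes $s_\lambda(x|t)$ as the ordinary Schur polynomial $s_\lambda(x)$ plus a
$\ZZ[t]$-combination of the $s_\alpha(x)$ with $\alpha\subsetneq\lambda$. Inverting
this unitriangular system, $s_\gamma(x)$ is a $\ZZ[t]$-combination of the
$s_\nu(x|t)$ with $\nu\subseteq\gamma$. Hence (i) implies
\[
c_{\alpha\beta}^\gamma\ne0\qquad\text{for some }
\alpha\subseteq\lambda,\quad\beta\subseteq\mu,\quad\gamma\supseteq\nu
\quad\text{in }\Par .
\]
By the classical Horn theorem there are Hermitian matrices $A'+B'=C'$ with
eigenvalues $\alpha,\beta,\gamma$. Keep an orthonormal eigenbasis of each, and
change the eigenvalues to $\lambda,\mu,\nu$. The new matrices satisfy
$A+B\ge A'+B'=C'\ge C$. This is (iii).

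Now assume (iii), and let $\eta$ be the list of eigenvalues of $A+B$. By the
min--max principle, $\eta_k\ge\nu_k$ for all $k$. So
$\lambda_I+\mu_J\ge\eta_K\ge\nu_K$ for every Horn triple. This is (ii). \qed

\section{Proof of (ii)$\Rightarrow$(iv)}

We first recall the standard translation of Horn's inequalities into a statement
about subspaces. Fix three general complete flags $E_\bullet,F_\bullet,G_\bullet$
in $\CC^r$, indexed so that $\codim E_i=\codim F_i=\dim G_i=i$. For a subspace
$W\subseteq\CC^r$, put
\[
I(W)=\{\,i\in[r]: W\cap E_i\ne W\cap E_{i-1}\,\}.
\]
Define $J(W)$ and $K(W)$ in the same way from $F_\bullet$ and $G_\bullet$. These
sets have $\dim W$ elements, and they increase under inclusion as $W$ does. Call
$(I(W),J(W),K(W))$ the \emph{position} of $W$. Given $\alpha,\beta\in\Par$, put
\[
\delta(W)=\alpha_{I(W)}+\beta_{J(W)}-\nu_{K(W)} .
\]

\begin{lemma}\label{lem:flags}
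\textup{(a)} We have $\delta(W)\ge0$ for all $W$ if and only if
$(\alpha,\beta,\nu)$ satisfies Horn's inequalities and $|\alpha|+|\beta|\ge|\nu|$.

\textup{(b)} If $(I,J,K)$ is the position of some subspace, then it remains so when
an element of $I$ is replaced by a smaller element of $[r]\setminus I$. The same
holds for $J$.
\end{lemma}

\begin{proof}
In $\Gr_d(\CC^r)$, the conditions $I(W)=I$, $J(W)=J$ and $K(W)=K$ define three
Schubert cells. Their closures have classes $\sigma_{\tau(I)}$, $\sigma_{\tau(J)}$
and $\sigma_{\tau(K)}^\vee$, where $\vee$ denotes the Poincar\'e dual basis. By
Kleiman's theorem \cite{Kle}, the closures meet properly, and the intersection of
the cells is dense in the intersection of the closures. Thus
\[
(I,J,K)\text{ is a position}\iff\text{the closures meet}\iff
\sigma_{\tau(I)}\,\sigma_{\tau(J)}\,\sigma_{\tau(K)}^\vee\ne0 .
\]
The replacement in (b) enlarges one of the closures, so (b) follows.

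Recall that $\sigma_\kappa\,\sigma_{\tau(K)}^\vee\neq0$ exactly when
$\kappa\subseteq\tau(K)$. So for $0<d<r$, the triple $(I,J,K)$ is a position
exactly when there is a Horn triple $(I,J,K')$ with $\tau(K')\subseteq\tau(K)$. In
particular every Horn triple is a position. Also $\nu_{K'}\ge\nu_K$, so the
inequality for $(I,J,K)$ follows from the one for $(I,J,K')$. Finally,
$\delta(0)=0$ and $\delta(\CC^r)=|\alpha|+|\beta|-|\nu|$. This proves (a).
\end{proof}

Assume (ii). Choose partitions $\alpha\subseteq\lambda$ and $\beta\subseteq\mu$ with
$|\alpha|+|\beta|$ as small as possible, subject to $\delta(W)\ge0$ for all $W$.
The pair $(\lambda,\mu)$ qualifies, by \eqref{eq:hyp} and
Lemma~\ref{lem:flags}(a). By the same lemma and the classical Horn theorem, (iv)
follows once we show that $|\alpha|+|\beta|\le|\nu|$.

Call $W$ \emph{tight} if $\delta(W)=0$. Summation by parts, with
$\alpha_{r+1}=\nu_{r+1}=0$, gives
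\[
\alpha_{I(W)}=\sum_{i=1}^r(\alpha_i-\alpha_{i+1})\bigl(\dim W-\dim(W\cap E_i)\bigr),
\qquad
\nu_{K(W)}=\sum_{k=1}^r(\nu_k-\nu_{k+1})\dim(W\cap G_k),
\]
and $\beta_{J(W)}$ is treated like $\alpha_{I(W)}$. The function $\dim W$ is
modular, and $\dim(W\cap L)$ is supermodular in $W$ for any subspace $L$. Therefore
\[
\delta(W+W')+\delta(W\cap W')\le\delta(W)+\delta(W').
\]
Since $\delta\ge0$, a sum of tight subspaces is tight. So there is a tight subspace
$U$ that contains all the others.

We claim that $\alpha_i>0$ implies $i\in I(U)$. Let $j\ge i$ be the last index with
$\alpha_j=\alpha_i$. Lowering $\alpha_j$ by one gives a smaller partition, so by
minimality it makes some $\delta(W)$ negative. As $\delta$ takes integer values,
this $W$ is tight and $j\in I(W)$. If $i\notin I(W)$, use
Lemma~\ref{lem:flags}(b) to replace $j$ by $i$, which does not change the value of
$\delta$. In either case some tight $W'$ has $i\in I(W')\subseteq I(U)$, as
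claimed.

In the same way, $\beta_i>0$ implies $i\in J(U)$. Since $U$ is tight,
$|\alpha|+|\beta|=\alpha_{I(U)}+\beta_{J(U)}=\nu_{K(U)}\le|\nu|$. \qed

\section{Proof of (iv)$\Rightarrow$(i)}

For a partition $\rho$ of $m$, let $V^\rho$ be the corresponding irreducible unitary
representation of $S_m$. Put $f^\rho=\dim V^\rho$ and $h_\rho=m!/f^\rho$. Let
$f^{\rho/\lambda}$ be the number of standard tableaux of shape $\rho/\lambda$, taken
to be $0$ if $\lambda\not\subseteq\rho$.

For $X\subseteq[m]$, let $S_X\subseteq S_m$ be the group of permutations of $X$. If
$|X|=|\lambda|$, let $P_\lambda^X\in\CC[S_X]$ be the central idempotent belonging to
$\lambda$. Otherwise put $P_\lambda^X=0$. Then
$\pi P_\lambda^X\pi^{-1}=P_\lambda^{\pi(X)}$ for $\pi\in S_m$. When
$|X|=|\lambda|$, the element $P_\lambda^X$ acts on $V^\rho$ as the orthogonal
projection onto the $\lambda$-isotypic subspace for $S_X$. By the branching rule,
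this projection has rank $f^\lambda f^{\rho/\lambda}$.

\begin{lemma}\label{lem:trace}
For all $\lambda,\mu,\nu\in\Par$,
\[
C_{\lambda\mu}^\nu\Big|_{t_k=1-k}
=\frac{h_\lambda h_\mu}{|\nu|!}
\sum_{X\cup Y=[\,|\nu|\,]}\bigl\|P_\lambda^XP_\mu^Y\bigr\|^2 ,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm of an operator on $V^\nu$. The sum
is over ordered pairs of sets $(X,Y)$, which may overlap.
\end{lemma}

\begin{proof}
Let $\rho\in\Par$ and $m=|\rho|$. The element $\sum_{X\subseteq[m]}P_\lambda^X$ is
central in $\CC[S_m]$, so it acts on $V^\rho$ by a scalar. Taking traces, this
scalar is
\[
z_\lambda(\rho)=\binom{m}{|\lambda|}\frac{f^\lambda f^{\rho/\lambda}}{f^\rho}.
\]
It vanishes unless $\lambda\subseteq\rho$, and $z_\lambda(\lambda)=1$. So the
functions $z_\lambda$, for $\lambda\in\Par$, are linearly independent on $\Par$. We
expand $z_\lambda z_\mu$ in them in two ways.

First put $t_k=1-k$ and $x_i=\rho_i+r-i$ in \eqref{eq:def}. The numerator becomes
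\[
x_1!\cdots x_r!\;\det\bigl[1/(\rho_i-\lambda_j-i+j)!\bigr],
\]
where $1/a!=0$ for $a<0$. By Aitken's formula \cite[Corollary~7.16.3]{St}, this
determinant equals $f^{\rho/\lambda}/(m-|\lambda|)!$ if $\lambda\subseteq\rho$, and
it is $0$ otherwise. The denominator in \eqref{eq:def} equals the numerator for
$\lambda=\emptyset$. Dividing, we find that $s_\lambda(x|t)$ specializes to
$h_\lambda z_\lambda(\rho)$, as in \cite{OO}. Hence
\begin{equation}\label{eq:first}
z_\lambda z_\mu=\sum_{\nu\in\Par}\frac{h_\nu}{h_\lambda h_\mu}\,
C_{\lambda\mu}^\nu\Big|_{t_k=1-k}\;z_\nu .
\end{equation}

Second, multiply the two central elements and group the terms by $Z=X\cup Y$. For
any finite set $Z$, the sum $\sum_{X\cup Y=Z}P_\lambda^XP_\mu^Y$ is central in
$\CC[S_Z]$. It therefore equals $\sum_{|\nu|=|Z|} g_\nu P_\nu^Z$, where
\[
g_\nu=\frac1{f^\nu}\sum_{X\cup Y=[\,|\nu|\,]}
\tr_{V^\nu}\bigl(P_\lambda^XP_\mu^Y\bigr)
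\]
does not depend on $Z$. Summing over $Z\subseteq[m]$ and acting on $V^\rho$ gives
$z_\lambda(\rho)z_\mu(\rho)=\sum_\nu g_\nu z_\nu(\rho)$. Only partitions
$\nu\subseteq\rho$ contribute, and these lie in $\Par$.

Now compare with \eqref{eq:first}. The lemma follows because $h_\nu f^\nu=|\nu|!$,
and because $\tr(PQ)=\tr\bigl((PQ)^*PQ\bigr)=\|PQ\|^2$ for orthogonal projections
$P$ and $Q$.
\end{proof}

\begin{example}
For $\lambda=(2)$, $\mu=(1,1)$ and $\nu=(2,1)$, one has
$C_{\lambda\mu}^\nu=t_1-t_4$, which specializes to $3$. On the right, six pairs
$(X,Y)$ contribute $3/4$ each, and $\frac{2\cdot2}{3!}\cdot6\cdot\frac34=3$.
\end{example}

\begin{lemma}\label{lem:span}
Let $\alpha\subseteq\lambda\subseteq\nu$ and $m=|\nu|$, and let $X_0\subseteq[m]$
have $|\alpha|$ elements. Then
\[
P_\alpha^{X_0}V^\nu\ \subseteq\sum_{X_0\subseteq X\subseteq[m]}P_\lambda^XV^\nu .
\]
\end{lemma}

\begin{proof}
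We use Young's orthogonal basis $(v_T)$ of $V^\nu$, indexed by the standard
tableaux of shape $\nu$ (see \cite{OV}). It has two properties.
\begin{itemize}
\item If $|\kappa|=k$, then $P_\kappa^{[k]}V^\nu$ is spanned by the $v_T$ for which
$1,\dots,k$ fill the shape $\kappa$.
\item If exchanging $i$ and $i+1$ in $T$ gives a standard tableau $T'$, then
$(i,i+1)\,v_T=p\,v_T+q\,v_{T'}$ for scalars $p,q$ with $q\ne0$.
\end{itemize}

After conjugating, we may assume $X_0=[a]$, where $a=|\alpha|$. Let $M$ be the
right side of the claimed inclusion. It is stable under $(i,i+1)$ for $i>a$. Let
$T$ be a standard tableau in which $1,\dots,a$ fill $\alpha$. We must show that
$v_T\in M$.

Since $\alpha\subseteq\lambda\subseteq\nu$, there is a standard tableau $T_0$ that
agrees with $T$ on $\alpha$ and in which $1,\dots,|\lambda|$ fill $\lambda$. By the
first property, $v_{T_0}\in M$. Any two linear extensions of a finite poset, here
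$\nu/\alpha$, are connected by exchanges of adjacent incomparable elements. So we
can pass from $T_0$ to $T$ through standard tableaux by exchanges
$i\leftrightarrow i+1$ with $i>a$. By the second property, each exchange keeps the
basis vector in $M$.
\end{proof}

Now assume (iv), and let $m=|\nu|$. Split $[m]=X_0\sqcup Y_0$ with $|X_0|=|\alpha|$
and $|Y_0|=|\beta|$. The multiplicity of $V^\alpha\otimes V^\beta$ in the
restriction of $V^\nu$ to $S_{X_0}\times S_{Y_0}$ is $c_{\alpha\beta}^\nu\neq0$. So
there is a nonzero vector
\[
v\in P_\alpha^{X_0}V^\nu\cap P_\beta^{Y_0}V^\nu .
\]
By \eqref{eq:hyp} we have $\alpha\subseteq\lambda\subseteq\nu$ and
$\beta\subseteq\mu\subseteq\nu$. Applying Lemma~\ref{lem:span} twice gives
\[
v\in\sum_{X\supseteq X_0}P_\lambda^XV^\nu
\qquad\text{and}\qquad
v\in\sum_{Y\supseteq Y_0}P_\mu^YV^\nu .
\]
Since $v$ is not orthogonal to itself, there are $X\supseteq X_0$ and
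$Y\supseteq Y_0$ such that $P_\lambda^XV^\nu$ is not orthogonal to $P_\mu^YV^\nu$.
Then $X\cup Y=[m]$, and $P_\lambda^XP_\mu^Y\ne0$ on $V^\nu$. The sum in
Lemma~\ref{lem:trace} is therefore positive, so $C_{\lambda\mu}^\nu\ne0$. This
proves (i) and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
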